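# Analytic regularizability of locally integrable structures with indefinite or degenerate Levi form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kossovskiy and Novelli characterized the smooth locally integrable structures of hypersurface type with *definite* Levi form that are locally equivalent to real-analytic ones. We solve this problem for nondegenerate Levi forms of every signature, and for a large class of degenerate ones. In the indefinite case the answer is the analyticity of a Legendrian manifold. In the semidefinite case it is a higher order version of Condition (E) of Kossovskiy and Zaitsev.

The main step is a regularizability criterion for all finitely nondegenerate generic submanifolds of finite type, in arbitrary codimension. It can be written as a family of Cauchy estimates for one explicit function.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Special parametrizations for finitely nondegenerate structures. 4. Wedge extension and the regularizability of CR structures. 5. The central manifold and structures of principal type. 6. Rigid structures and examples.

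## 1. Introduction

A smooth locally integrable structure $\mathcal V$ on a manifold $M$ is *analytically regularizable* at $p$ if a smooth diffeomorphism defined near $p$ carries it to a real-analytic structure. Such a diffeomorphism gives access to complexification, Segre varieties and convergent normal forms. We refer to [BCH, Tr] for locally integrable structures and to [BER] for CR geometry. Kossovskiy and Novelli [KN] raised the following problem.

**Question 1.1.** Which germs of smooth locally integrable structures of hypersurface type are analytically regularizable?

Elliptic structures always are, by Nirenberg's complex Frobenius theorem, so we consider only non-elliptic points. For strictly pseudoconvex hypersurfaces, Kossovskiy and Zaitsev [KZ1] showed that regularizability is equivalent to a holomorphic extension property of the 2-jets of formal Segre varieties, called *Condition (E)*. They later treated finite smoothness [KZ2]. They also observed that a hypersurface of mixed signature is regularizable only if it is already analytic. Outside the CR case, the best result we know concerns the *central manifold* $\Sigma$, the set of non-elliptic points.

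**Theorem 1.1** (Kossovskiy, Novelli [KN]). *A structure of hypersurface type with definite Levi form at $p$ is analytically regularizable at $p$ exactly when $\Sigma$ satisfies Condition (E) there.*

Our aim is to remove definiteness, allowing both mixed signs and degeneracy. We say that $\mathcal V$ is *of principal type* at $p$ if the kernel of its Levi form contains no nonzero real vector. This holds for every Levi-nondegenerate structure and for every CR hypersurface.

Let $Z:M\to\mathbb C^{\nu+1}$ be a complete set of first integrals. For a structure of principal type, $\Sigma$ is a manifold, although $Z(\Sigma)$ may be singular. The set
$$\Lambda=\{(Z(q),\,dZ(T_qM)) : q\in\Sigma\}$$
is a smooth Legendrian submanifold of the bundle of real tangent hyperplanes of $\mathbb C^{\nu+1}$. In Section 2 we extend Condition (E) to finitely nondegenerate manifolds. Our first result is as follows.

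**Theorem 1.2.** *Let $(M,\mathcal V,p)$ be a germ of a smooth locally integrable structure of hypersurface type, of principal type at the non-elliptic point $p$.*

*(a) Suppose the Levi form at $p$ takes both signs. Then $\mathcal V$ is analytically regularizable if and only if the germ $\Lambda$ is real-analytic.*

*(b) Suppose the Levi form at $p$ is semidefinite. Then $Z$ embeds $\Sigma$ as a real hypersurface. If this hypersurface is finitely nondegenerate at $p$, then $\mathcal V$ is analytically regularizable if and only if $\Sigma$ satisfies Condition (E) on the side covered by $Z(M)$ (on at least one side, when $M=\Sigma$).*

In particular, Question 1.1 is answered for all Levi-nondegenerate structures. Theorem 1.1 is the case of (b) in which $\Sigma$ is strictly pseudoconvex.

Part (b) rests on our second result, which holds in every codimension. The function $\Phi$ and the commuting CR vector fields $L_1,\dots,L_\nu$ in its statement are computed from finitely many derivatives of the defining functions (Section 2.3).

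**Theorem 1.3.** *Let $\Sigma\subset\mathbb C^{\nu+d}$ be a smooth generic submanifold of codimension $d$, finitely nondegenerate and of finite type at $p$. The following are equivalent.*

*(i) $\Sigma$ is analytically regularizable at $p$.*

*(ii) There are a constant $C$ and a neighborhood of $p$ on which*
$$|L^\beta\Phi|\le C^{|\beta|+1}\beta!\qquad\text{for all }\beta\in\mathbb N^\nu. \tag{1.1}$$

*(iii) $\Sigma$ satisfies Condition (E) on some wedge at $p$.*

No pseudoconvexity is assumed, and neither the rank of the Levi form nor the type has to be locally constant.

The proof in [KZ1] changes the complex structure on the pseudoconcave side of a hypersurface. We argue differently. We construct a connection on a bundle of higher order frames that is real and depends rationally on the jets of the CR structure. Under Condition (E) its exponential map extends holomorphically to a wedge, and this forces the structure to be analytic in exponential coordinates.

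**Remark 1.1.** For strictly pseudoconvex hypersurfaces, a criterion by derivative bounds due to Kossovskiy and Zaitsev is announced in [KN], and the fields $L_j$ appear in [KZ2]. That case of (ii) should be credited to them. The combination of a totally real jet embedding with the edge-of-the-wedge theorem goes back to Webster [We] and is also used in [KZ1].

**Remark 1.2.** We do not settle Question 1.1 for structures that are not of principal type, or for semidefinite ones whose central manifold is not finitely nondegenerate.

## 2. Preliminaries

All objects are germs at the reference point, which we take to be $0$. Smooth means $C^\infty$.

### 2.1. Structures of principal type

Let $\mathcal V$ be of hypersurface type and non-elliptic at $0$. After an affine change of $Z$, there are coordinates $(a,t)$ on $M$, with $a=(\operatorname{Re}z,\operatorname{Im}z,s)\in\mathbb R^{2\nu+1}$ and $t\in\mathbb R^{n'}$, such that
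$$Z=(z,w),\qquad w=s+i\phi(a,t),\qquad \phi(0)=0,\quad d\phi(0)=0 \tag{2.1}$$
with $\phi$ real (see [Tr] or [KN, §2]). The Levi form has the matrix
$$\begin{pmatrix}\phi_{z\bar z}&\phi_{zt}\\ \phi_{t\bar z}&\phi_{tt}\end{pmatrix}(0).$$
The real vectors in $\mathcal V_0$ are the vectors $c\cdot\partial_t$ with $c\in\mathbb R^{n'}$. Hence $\mathcal V$ is of principal type if and only if $ds,d\phi_{t_1},\dots,d\phi_{t_{n'}}$ are independent at $0$.

The non-elliptic points are those where $Z$ is not a submersion, so $\Sigma=\{\phi_t=0\}$. For a structure of principal type this is a manifold of dimension $2\nu+1$. Describing hyperplanes by their slopes, we see that $\Lambda$ is the image of
$$(a,\phi,\phi_a)\big|_\Sigma. \tag{2.2}$$
This map is an immersion. Indeed, a tangent vector in its kernel has the form $c\cdot\partial_t$ with $\phi_{tt}c=0$ and $\phi_{at}c=0$. Then $d(c\cdot\phi_t)=0$, so $c=0$.

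Note that $\Lambda$ depends only on the map $Z$. If $\phi_{tt}(0)$ is invertible, then $Z(\Sigma)$ is a smooth hypersurface and $\Lambda$ is its manifold of tangent planes. In that case $\Lambda$ is analytic exactly when $Z(\Sigma)$ is.

### 2.2. Finitely nondegenerate CR structures and wedges

A CR structure $\mathcal V$ is *of finite type* at $0$ if sections of $\mathcal V$ and $\overline{\mathcal V}$, together with their iterated brackets, span the complexified tangent space at $0$. It is *finitely nondegenerate* at $0$ if the iterated Lie derivatives
$$\mathcal L_{X_1}\cdots\mathcal L_{X_r}\omega,\qquad r\ge0,$$
span $\mathcal V_0^\perp$. Here the $X_i$ are sections of $\mathcal V$ and $\omega$ is a section of $(\mathcal V\oplus\overline{\mathcal V})^\perp$. Both conditions can be tested on any frames of these bundles. A finitely nondegenerate hypersurface of positive CR dimension is of finite type [BER].

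Let $\Sigma=\{\rho=0\}$ be a generic submanifold, where $\rho$ is an $\mathbb R^d$-valued defining function. A *wedge* with edge $\Sigma$ is a set $\{\rho\in\Gamma\}$ in a small neighborhood of $0$, where $\Gamma\subset\mathbb R^d\setminus\{0\}$ is an open convex cone. A vector $u$ *points into* the wedge if $d\rho_0(u)\in\Gamma$. For $d=1$, the wedges are the two sides of $\Sigma$. We will use the following fact repeatedly.

**(W)** Let a smooth map $G$, with $G(0)=0$, send an edge $\Sigma_1$ into an edge $\Sigma_2$. If $dG_0(u)$ points into a wedge $W_2$ with edge $\Sigma_2$, then $G(W_1)\subset W_2$ for some wedge $W_1$ with edge $\Sigma_1$ into which $u$ points.

This holds because $\rho_2\circ G=A\rho_1$ for a smooth matrix $A$.

A submanifold of $\mathbb C^N$ is *maximally real* if it is totally real of dimension $N$. The next lemma is standard (compare [BER, Theorem 7.5.1]). We include a proof of the form we need.

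**Lemma 2.1.** *Let $M\subset\mathbb C^N$ be smooth and maximally real, with $T_0M=\mathbb R^N$. Let $iv$, with $v\in\mathbb R^N$, point into a wedge $W$ with edge $M$. Let $F$ be holomorphic on $W$, continuous on $W\cup M$, and smooth on $M$. Then, on a smaller wedge into which $iv$ points, $F$ agrees with a smooth function defined on a full neighborhood of $0$.*

*Proof.* Choose a local diffeomorphism $\Theta$ with $\Theta(\mathbb R^N)=M$, $d\Theta_0=\mathrm{id}$, and $\bar\partial\Theta$ flat on $\mathbb R^N$. Let $f$ be a smooth extension of $F\circ\Theta|_{\mathbb R^N}$ with $\bar\partial f$ flat on $\mathbb R^N$. Consider $G=F\circ\Theta-f$ at points $x+iy$ with $y$ in a small cone about $v$. By the Cauchy estimates, each derivative of $G$ grows at most like a power of $1/|y|$, and $\bar\partial G=O(|y|^r)$ for all $r$.

For a unit vector $y$ in the cone and $\delta>0$, apply the Cauchy–Pompeiu formula to $G(x+\lambda y)(\lambda+i\delta)^{-r}$ on a fixed upper half-disc. This function vanishes on the diameter. Its values on the semicircle and its $\bar\lambda$-derivative are bounded uniformly in $x,y,\delta$. It is therefore uniformly bounded near $\lambda=0$. Letting $\delta\to0$ gives $G(x+iy)=O(|y|^r)$ for all $r$.

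By interpolation, the same decay holds for all derivatives of $G$ in a smaller cone. For a cutoff $\kappa$ supported in that cone and equal to $1$ near $v/|v|$, the function $(f+\kappa(y/|y|)G)\circ\Theta^{-1}$ is the required extension. ∎

### 2.3. Condition (E)

Write a generic submanifold of $\mathbb C^\nu_z\times\mathbb C^d_w$ as
$$\Sigma=\{\operatorname{Im}w=\psi(z,\bar z,\operatorname{Re}w)\},\qquad \psi(0)=0,\quad d\psi(0)=0,$$
and let $\mathcal V=T^{0,1}\Sigma$. Let $D_1,\dots,D_\nu$ be the frame of $\overline{\mathcal V}$ with $D_jz_k=\delta_{jk}$. These fields commute, since their brackets lie in $\overline{\mathcal V}$ and annihilate $z$. The numbers $D^\alpha w_l(q)$ are the derivatives at $q$ of the graphing function of the formal Segre variety of $q$.

The forms $\omega_l=dw_l-\sum_j(D_jw_l)\,dz_j$ are a frame of $(\mathcal V\oplus\overline{\mathcal V})^\perp$, and
$$\mathcal L_D^\alpha\omega_l=d(D^\alpha w_l)-\sum_j(D_jD^\alpha w_l)\,dz_j .$$
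So $\Sigma$ is finitely nondegenerate at $0$ exactly when one can select $\chi_1,\dots,\chi_\nu$ among the functions $D^\alpha w_l$ whose differentials are independent on $\mathcal V_0$. Fix any such selection.

Let $L_1,\dots,L_\nu$ be the frame of $\mathcal V$ with $L_j\chi_k=\delta_{jk}$. These fields also commute. Define the vector-valued function
$$\Phi=(D_jw_l,\ D_j\chi_k)_{j,k,l}.$$

**Definition 2.1.** Let $\mathcal W$ be a wedge with edge $\Sigma$. We say that $\Sigma$ *satisfies Condition (E) on $\mathcal W$* if, after shrinking the neighborhood of $0$, there are a neighborhood $B\subset\mathbb C^\nu$ of $\chi(0)$ and a function $F$ such that $F$ is holomorphic on $\mathcal W\times B$, continuous on $(\mathcal W\cup\Sigma)\times B$, and
$$F(q,\chi(q))=\Phi(q),\qquad q\in\Sigma .$$
For $\nu=0$ the condition is void.

For a strictly pseudoconvex hypersurface take $\chi_j=D_jw$. Then $(D_j\chi_k)$ is the $\Phi$-function of [KZ1, KN]. On the pseudoconvex side we recover their condition, except that we ask only for continuity up to the boundary.

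## 3. Special parametrizations for finitely nondegenerate structures

In this section $\mathcal V$ is a smooth CR structure of rank $\nu$ near $0\in\mathbb R^N$, finitely nondegenerate and of finite type at $0$. We will find a rule which, for a large $k$, selects one $(k+1)$-jet of a parametrization above each $k$-jet.

Fix a basis $e_1,\dots,e_N$ of $\mathbb C^N$ whose first $\nu$ vectors span $\mathcal V_0$, and regard the $e_i$ as constant vector fields. A *pair* $\sigma=(\sigma',\sigma'')$ consists of two matrices with entries in $\mathbb C[[x_1,\dots,x_N]]$. It represents the two formal distributions spanned by
$$L'_j=e_j+\sum_{l>\nu}\sigma'_{jl}e_l,\qquad L''_j=\bar e_j+\sum_{l>\nu}\sigma''_{jl}\bar e_l,\qquad 1\le j\le\nu. \tag{3.1}$$
The pair is *involutive* if $[L'_i,L'_j]=[L''_i,L''_j]=0$ for all $i,j$. Put $\sigma^\dagger=(\overline{\sigma''},\overline{\sigma'})$, where the bar conjugates coefficients, and call $\sigma$ *real* if $\sigma^\dagger=\sigma$. The Taylor series of $\mathcal V$ and $\overline{\mathcal V}$ give a real involutive pair $\sigma_0$. We write $j^c\sigma$ for the collection of derivatives of $\sigma$ of order at most $c$.

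Let $e^1,\dots,e^N$ be the dual basis. The forms $\theta'_l=e^l-\sum_j\sigma'_{jl}e^j$, $l>\nu$, span the annihilator of the $L'_j$. Define $\theta''_l$ in the same way. For a formal complex vector field $X$, set
$$K_\sigma X=\big(\theta'_l([X,L'_j]),\ \theta''_l([X,L''_j])\big)_{j,l}.$$
Suppose $X=O(|x|^{k+1})$ with $k\ge1$. The pullback of a vector field $L$ by $\mathrm{id}+X$ is $L+[X,L]+O(|x|^{2k})$. Restoring the form (3.1), we obtain
$$(\mathrm{id}+X)^*\sigma=\sigma+K_\sigma X+O(|x|^{2k}),\qquad K_\sigma X=O(|x|^k). \tag{3.2}$$

The next proposition is a linear, inhomogeneous counterpart of the complete systems for CR maps of Ebenfelt [Eb] and Kim–Zaitsev [KiZ]. The proof borrows the idea that characteristic varieties are involutive (see [Ga], and compare [Kr]). We argue directly, because our coefficient ring need not be Noetherian.

**Proposition 3.1.** *There are integers $c\ge m\ge1$ and rational matrix functions $A_{\alpha\beta},B_{\alpha\beta}$, regular at $j^c\sigma_0(0)$, such that*
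$$\partial^\alpha X=\sum_{|\beta|\le c}A_{\alpha\beta}(j^c\sigma)\,\partial^\beta(K_\sigma X)+\sum_{|\beta|<m}B_{\alpha\beta}(j^c\sigma)\,\partial^\beta X,\qquad|\alpha|=m, \tag{3.3}$$
*for every formal vector field $X$ and every involutive pair $\sigma$ with $j^c\sigma(0)$ close to $j^c\sigma_0(0)$.*

*Proof.* **Step 1: a universal module.** Take the polynomial ring over $\mathbb C$ whose variables are all the derivatives of the entries of $\sigma$. Divide by the involutivity equations and all their derivatives. Then localize at the maximal ideal given by the derivatives of $\sigma_0$ at $0$. The result is a local ring $R$ with commuting derivations $\partial_1,\dots,\partial_N$. Brackets and Lie derivatives of fields and forms with coefficients in $R$ are defined by the usual formulas. Reduction modulo the maximal ideal gives their values at $0$ for the structure $\mathcal V$.

Let $\mathcal D$ be the ring of formal differential operators $\sum r_\alpha\partial^\alpha$ with $r_\alpha\in R$. Let $\mathcal D_r$ consist of those of order at most $r$. The associated graded ring is $R[\xi_1,\dots,\xi_N]$. Let $\mathcal N$ be the left $\mathcal D$-module with generators $X^1,\dots,X^N$ and relations $K_\sigma X=0$. A one-form $\omega$ over $R$ defines an element $\omega(X)=\sum\omega_iX^i$ of $\mathcal N$.

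**Step 2: three equivalent filtrations.** Let $\Omega'$ and $\Omega''$ be the $R$-modules spanned by the $\theta'_l$ and the $\theta''_l$. The fields $L'_j,L''_j$ are part of a basis of $R^N$, since $\mathcal V_0\cap\overline{\mathcal V}_0=0$. Hence $\Omega'+\Omega''$ contains all one-forms. Moreover, $\Omega'\cap\Omega''$ is free, with a basis that specializes to a formal frame of $(\mathcal V\oplus\overline{\mathcal V})^\perp$.

By involutivity, $\mathcal L_{L'_j}$ preserves $\Omega'$. For $\omega\in\Omega'$, the relations give $\omega([L'_j,X])=0$ in $\mathcal N$. Therefore
$$L'_j\cdot\omega(X)=(\mathcal L_{L'_j}\omega)(X),\qquad\omega\in\Omega'. \tag{3.4}$$
The same holds with double primes. Put
$$\mathcal N'_r=\mathcal D_r\,\Omega'(X),\qquad \mathcal N''_r=\mathcal D_r\,\Omega''(X),\qquad \mathcal N_r=\mathcal N'_r+\mathcal N''_r=\sum_i\mathcal D_rX^i,$$
with all three equal to zero for $r<0$.

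By finite nondegeneracy and Nakayama's lemma, there is an $\ell$ such that $\Omega''$ is generated by the forms $\mathcal L_{L''}^\gamma\omega$ with $\omega\in\Omega'\cap\Omega''$ and $|\gamma|\le\ell$. The same is true of $\Omega'$ and $L'$. By (3.4), $\mathcal N''_0\subset\mathcal N'_\ell$ and $\mathcal N'_0\subset\mathcal N''_\ell$. Thus
$$\mathcal N'_r\subset\mathcal N_r\subset\mathcal N'_{r+\ell},\qquad \mathcal N''_r\subset\mathcal N_r\subset\mathcal N''_{r+\ell}. \tag{3.5}$$

Let $I,I',I''\subset R[\xi]$ be the annihilators of the three graded modules. They are homogeneous ideals. For example, the symbol of $Q\in\mathcal D_b$ lies in $I'$ exactly when $Q\mathcal N'_r\subset\mathcal N'_{r+b-1}$ for all $r$. For such a $Q$, (3.5) gives
$$Q^{\ell+1}\mathcal N_r\subset\mathcal N'_{r+\ell+(\ell+1)(b-1)}\subset\mathcal N_{r+(\ell+1)b-1}.$$
So $I'\subset\sqrt I$. The same computation with the filtrations exchanged yields
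$$\sqrt I=\sqrt{I'}=\sqrt{I''}.$$

**Step 3: brackets.** By (3.4) and $[L'_j,\mathcal D_r]\subset\mathcal D_r$, we have $L'_j\mathcal N'_r\subset\mathcal N'_r$. Hence the symbol of $L'_j$ lies in $I'$. Also, if the symbol of $Q\in\mathcal D_b$ lies in $I'$, then so does the symbol of $[L'_j,Q]\in\mathcal D_b$. In other words, $I'$ is stable under the derivation of $R[\xi]$ induced by $[L'_j,\cdot\,]$.

In any commutative $\mathbb Q$-algebra, the radical of an ideal stable under a derivation is again stable [Ka, Lemma 1.8]. Apply this to $I'$, and likewise to $I''$. It follows that $\sqrt I$ contains the symbols of all the $L'_j,L''_j$ and is stable under brackets with all of them. So it contains the symbols of all iterated brackets.

By the finite type condition and Nakayama's lemma, $\xi_1,\dots,\xi_N\in\sqrt I$. Hence, for some $m\ge1$, every monomial of degree $m$ lies in $I$. This gives $\partial^\alpha X^i\in\mathcal N_{m-1}$ for $|\alpha|=m$, which is an operator identity of the form (3.3) over $R$. It involves finitely many variables and already holds after inverting a single element outside the maximal ideal. It therefore specializes to every involutive pair on which that element does not vanish at $0$. Taking $c$ large completes the proof. ∎

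We now normalize jets, in the spirit of the method of moving frames [OP]. Put $k=2c+1$, and write $X_{k+1}$ for the homogeneous part of degree $k+1$ of $X$.

**Theorem 3.1.** *There is a map $\sigma\mapsto\Psi(\sigma)$, with values in the homogeneous polynomial vector fields of degree $k+1$, that has the following properties.*

1. *$\Psi(\sigma)$ is a linear combination of the $\partial^\beta\sigma(0)$ with $k\le|\beta|\le k+c$. Its coefficients are rational in $j^{2c}\sigma(0)$ and regular at $j^{2c}\sigma_0(0)$.*
2. *If $\sigma$ is involutive, $j^{2c}\sigma(0)$ is close to $j^{2c}\sigma_0(0)$, and $X=O(|x|^{k+1})$, then*
$$\Psi((\mathrm{id}+X)^*\sigma)=\Psi(\sigma)+X_{k+1}. \tag{3.6}$$
3. *$\Psi(\sigma)$ is real when $\sigma$ is real.*

*Proof.* Write each multi-index of length $k+1$ as $\alpha+\gamma$ with $|\alpha|=m$, so that $|\gamma|\le k$. Apply $\partial^\gamma$ to (3.3) and evaluate at $0$, for $X=O(|x|^{k+1})$.

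The terms with $B_{\alpha\beta}$ vanish, since they contain at most $k$ derivatives of $X$. A term with $A_{\alpha\beta}$ survives only if at least $k$ derivatives fall on $K_\sigma X$. In that case at most $c$ derivatives fall on $A_{\alpha\beta}(j^c\sigma)$. We obtain
$$X_{k+1}=\sum_{k\le|\beta|\le k+c}C_\beta(j^{2c}\sigma(0))\,\partial^\beta(K_\sigma X)(0),$$
with rational $C_\beta$ that are regular at $j^{2c}\sigma_0(0)$. Define
$$\Psi_1(\sigma)=\sum_{k\le|\beta|\le k+c}C_\beta(j^{2c}\sigma(0))\,\partial^\beta\sigma(0).$$
By (3.2), pulling back by $\mathrm{id}+X$ leaves $j^{2c}\sigma(0)$ unchanged, because $2c<k$. It adds exactly $\partial^\beta(K_\sigma X)(0)$ to each $\partial^\beta\sigma(0)$ in the sum, because $k+c<2k$. So $\Psi_1$ has properties 1 and 2.

Since $((\mathrm{id}+X)^*\sigma)^\dagger=(\mathrm{id}+\bar X)^*\sigma^\dagger$, the map $\sigma\mapsto\overline{\Psi_1(\sigma^\dagger)}$ also has these two properties. The average of the two maps has all three. ∎

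## 4. Wedge extension and the regularizability of CR structures

Let $M\subset\mathbb C^N$ be maximally real. The inclusion $T_qM\subset\mathbb C^N$ extends to a complex linear isomorphism $\mathbb CT_qM\cong\mathbb C^N$. A CR structure on $M$ therefore defines two maps, $q\mapsto\mathcal V_q$ and $q\mapsto\overline{\mathcal V}_q$, into the Grassmannian of $\nu$-planes in $\mathbb C^N$. The conjugation here is that of $\mathbb CT_qM$.

**Theorem 4.1.** *Let $M\subset\mathbb C^N$ be smooth and maximally real, with $T_0M=\mathbb R^N$. Let $\mathcal V$ be a smooth CR structure on $M$, finitely nondegenerate and of finite type at $0$. Suppose that $\mathcal V$ and $\overline{\mathcal V}$ both extend continuously to holomorphic maps on a wedge $W$ with edge $M$. Let $iv$, with $v\in\mathbb R^N$, point into $W$.*

*Then there is a smooth local diffeomorphism $\mathcal E$ of $(\mathbb C^N,0)$ such that:*

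1. *$d\mathcal E_0=\mathrm{id}$ and $\mathcal E(\mathbb R^N)=M$;*
2. *$\mathcal E$ is holomorphic on a wedge $W_0=\{|\zeta|<\varepsilon,\ \operatorname{Im}\zeta\in\Gamma\}$ with $v\in\Gamma$;*
3. *the pullback of $\mathcal V$ by $\mathcal E|_{\mathbb R^N}$ is real-analytic.*

*Proof.* Fix a smooth parametrization $u^0:(\mathbb R^N,0)\to(M,0)$ with $du^0_0=\mathrm{id}$. Take $k$ and $\Psi$ from Theorem 3.1 applied to $(u^0)^*\mathcal V$.

Represent the two extended distributions by matrices as in (3.1). By Lemma 2.1, after shrinking $W$, these matrices are restrictions of smooth functions on a neighborhood of $0$. By continuity, their Taylor series at points of $M$ contain no antiholomorphic terms.

**Step 1: vector fields on a jet space.** Let $J$ be the complex vector space of polynomial maps $\mathbb C^N\to\mathbb C^N$ of degree at most $k$. Let $P^0\in J$ be the Taylor polynomial of $u^0$. For $P$ near $P^0$ with $P(0)\in W\cup M$, pull back by $P$ the Taylor series at $P(0)$ of the two distributions. Call the resulting pair $\sigma_P$.

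Then $\Psi(\sigma_P)$ is a rational function of the coefficients of $P$ and of finitely many complex derivatives of the two matrices at $P(0)$, regular at the values corresponding to $P^0$. This formula defines a smooth function on a full neighborhood of $P^0$, holomorphic where $P(0)\in W$. Set
$$S(P)=P-dP_0\circ\Psi(\sigma_P),\qquad Y_i(P)=\frac{\partial}{\partial x_i}S(P)\in J,\qquad 1\le i\le N.$$
The $Y_i$ are smooth vector fields near $P^0$, holomorphic where $P(0)\in W$.

**Step 2: tangency.** Let $J_M\subset J$ be the real submanifold formed by the Taylor polynomials at $0$ of smooth parametrizations $u:\mathbb R^N\to M$, with $u(0)$ arbitrary. We claim that each $Y_i$ is tangent to $J_M$ near $P^0$.

Let $P\in J_M$ come from $u$. The Taylor series of $u^*\mathcal V$ and $u^*\overline{\mathcal V}$ form a real involutive pair $\sigma_u$. Since $\Psi(\sigma_u)$ is real, we may replace $u$ by $u\circ(\mathrm{id}-\Psi(\sigma_u))$. This leaves $P$ unchanged and, by (3.6), makes $\Psi(\sigma_u)=0$.

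As a formal series, $u=P\circ(\mathrm{id}+X)$ for some complex $X=O(|x|^{k+1})$. Hence $\sigma_u=(\mathrm{id}+X)^*\sigma_P$. In particular $\sigma_P$ is involutive, and (3.6) gives $X_{k+1}=-\Psi(\sigma_P)$. Thus $S(P)$ is the Taylor polynomial of $u$ of degree $k+1$.

It follows that $Y_i(P)$ is the Taylor polynomial of degree $k$ of $\partial_iu$. This is the velocity of the curve in $J_M$ obtained by translating the argument of $u$ in the $i$-th coordinate direction. The claim follows.

**Step 3: the exponential map.** For small $\zeta\in\mathbb C^N$, solve
$$\frac{d}{d\tau}P_{\tau,\zeta}=\sum_i\zeta_iY_i(P_{\tau,\zeta}),\qquad P_{0,\zeta}=P^0,\qquad0\le\tau\le1,$$
and put $\mathcal E(\zeta)=P_{1,\zeta}(0)$. The map $\mathcal E$ is smooth, and $P_{\tau,\zeta}(0)=\mathcal E(\tau\zeta)$. Therefore $d\mathcal E_0(\zeta)=\sum\zeta_i\,\partial_iP^0(0)=\zeta$. For real $\zeta$ the trajectory stays in $J_M$ by Step 2. This proves assertion 1.

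By (W), $\mathcal E(W_0)\subset W$ for some $W_0$ of the stated form. If $\zeta\in W_0$ and $0<\tau\le1$, then $\tau\zeta\in W_0$. So the trajectory lies in the region where the $Y_i$ are holomorphic. Consequently $\partial P_{\tau,\zeta}/\partial\bar\zeta_j$ solves a homogeneous linear ordinary differential equation with zero initial value, and hence vanishes. This proves assertion 2.

**Step 4: reflection.** Pull back the two extended distributions by $\mathcal E$ and write them as in (3.1). We obtain matrices $\sigma'(\zeta),\sigma''(\zeta)$ that are holomorphic on $W_0$ and continuous up to $\mathbb R^N$. On $\mathbb R^N$ they represent the pullbacks of $\mathcal V$ and $\overline{\mathcal V}$, so they are complex conjugate there.

The functions $\sigma'(\zeta)$ and $\overline{\sigma''(\bar\zeta)}$ are thus holomorphic on opposite wedges and have the same continuous boundary values. By the edge-of-the-wedge theorem, $\sigma'$ is real-analytic on $\mathbb R^N$ near $0$. This proves assertion 3. ∎

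For the converse we return to the notation of Section 2.3, with $Z=(z,w)|_\Sigma$. A smooth CR function $f$ satisfies $df=\sum_j(\partial f/\partial Z_j)\,dZ_j$, and the coefficients $\partial f/\partial Z_j$ so defined are again smooth CR functions.

**Proposition 4.1.** *Let $\Sigma$ be finitely nondegenerate at $0$. Suppose its CR structure is analytic in some smooth chart, and let $\widetilde Z$ be a complete set of first integrals that are analytic in this chart. Then*
$$\Phi=G(h,\chi),$$
*where $G$ is holomorphic near $(h(0),\chi(0))$ and $h$ is a finite list of components of $Z$ and of the derivatives $\partial^\beta\widetilde Z/\partial Z^\beta$, $|\beta|\ge0$.*

*Proof.* In this proof, "analytic" refers to the given chart. Choose analytic complex functions $\kappa_1,\dots,\kappa_\nu$ such that $d\widetilde Z,d\kappa$ form a basis of $\mathbb CT^*_0\Sigma$. Let $\mathcal B$ be the algebra of all germs $G(h,\kappa)$ with $G$ holomorphic and $h$ a list as above. It contains every analytic germ.

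Let $T$ be an analytic complex vector field. Then $T\kappa$ and $T\widetilde Z$ lie in $\mathcal B$. So do $TZ=(\partial\widetilde Z/\partial Z)^{-1}T\widetilde Z$ and $Th=(\partial h/\partial Z)\,TZ$. Hence $T\mathcal B\subset\mathcal B$.

The $D_j$ are obtained from an analytic frame $T_j$ of $\overline{\mathcal V}$ by applying the inverse of the matrix $(T_jz_k)$. They therefore preserve $\mathcal B$ as well. Thus the components of $\chi$ and $\Phi$ lie in $\mathcal B$.

Write $\chi=G_1(h,\kappa)$. Since $L_jh=0$ and $L_j\chi_k=\delta_{jk}$, the matrix $\partial G_1/\partial\kappa$ is invertible. By the implicit function theorem, $\kappa$ is a holomorphic function of $(h,\chi)$, and hence so is $\Phi$. ∎

*Proof of Theorem 1.3.* **(i) ⇒ (ii).** An analytic involutive structure has analytic first integrals, by the holomorphic Frobenius theorem. Proposition 4.1 then gives $L^\beta\Phi=(\partial_\eta^\beta G)(h,\chi)$, where $\eta$ is the second argument of $G$. The Cauchy estimates yield (1.1).

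**(ii) ⇒ (iii).** For $q$ in a small neighborhood $U\subset\Sigma$ of $0$ and $\eta$ in a small polydisc about $\chi(0)$, the series
$$F(q,\eta)=\sum_\beta\frac{L^\beta\Phi(q)}{\beta!}\,(\eta-\chi(q))^\beta \tag{4.1}$$
converges uniformly, and $F(q,\chi(q))=\Phi(q)$. Applying $L_j$ to the partial sum over $|\beta|\le r$ leaves only
$$\sum_{|\beta|=r}\frac{L_jL^\beta\Phi}{\beta!}\,(\eta-\chi)^\beta,$$
which tends to zero uniformly. So $F(\cdot,\eta)$ is a continuous CR function. By Cauchy's formula, $F=\sum f_\beta(q)(\eta-\chi(0))^\beta$, where the $f_\beta$ are continuous CR functions with $\sup_U|f_\beta|\le C_1^{|\beta|+1}$.

Finite type implies minimality. Tumanov's theorem ([Tu]; [BER, Chapter VIII]) therefore provides a single wedge $\mathcal W$ to which every continuous CR function on $U$ extends holomorphically, continuously up to the edge. Extension does not increase the supremum of a scalar function $f$. Indeed, if $|b|>\sup_U|f|$, then $1/(f-b)$ extends too, so the extension of $f$ omits the value $b$. Extending each $f_\beta$ and summing the series gives Condition (E) on $\mathcal W$.

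**(iii) ⇒ (i).** Let $N=2\nu+d$. The differentials of $z,w,\chi$ form a basis of $\mathbb CT^*\Sigma$. So $(z,w,\chi)$ embeds $\Sigma$ as a maximally real submanifold $\Sigma_J$ of $\mathbb C^N$, with coordinates $(z,w,\eta)$. Under this embedding, $L_j$ corresponds to $\partial_{\eta_j}$, and $D_j$ corresponds to
$$\partial_{z_j}+\sum_l(D_jw_l)\,\partial_{w_l}+\sum_k(D_j\chi_k)\,\partial_{\eta_k}.$$
By Condition (E), both $\mathcal V$ and $\overline{\mathcal V}$ extend holomorphically to $\mathcal W\times B$.

Let $\pi(z,w,\eta)=(z,w)$. Since $\Sigma$ is generic, there is a vector $v$, tangent to $\Sigma_J$ at the base point, such that $\pi(iv)$ points into $\mathcal W$. By (W), $\mathcal W\times B$ contains a wedge with edge $\Sigma_J$ into which $iv$ points. After a complex affine change of coordinates, Theorem 4.1 applies and gives (i). ∎

## 5. The central manifold and structures of principal type

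We now prove Theorem 1.2, working in the coordinates (2.1).

*Proof of Theorem 1.2(a).* We use a theorem of Baouendi, Chang and Treves [BCT]: if the Levi form at every nonzero characteristic covector over $0$ has a negative eigenvalue, then every solution near $0$ has the form $H\circ Z$ with $H$ holomorphic near $0$. This applies here, since the Levi form takes both signs.

Suppose $\mathcal V$ is analytic in some chart, with analytic first integrals $\widetilde Z$. Then $\widetilde Z=H\circ Z$, and $H$ is locally biholomorphic because both sets of first integrals are complete. So $Z$ itself is analytic in that chart. We may therefore choose the coordinates in (2.1) so that $\phi$ is analytic. By (2.2), $\Lambda$ is analytic.

Conversely, suppose $\Lambda$ is analytic. Transport its analytic structure to $\Sigma$ by (2.2). The restrictions of $a$, $\phi$ and $\phi_a$ to $\Sigma$ are then analytic. Choose an analytic map $\tilde t:\Sigma\to\mathbb R^{n'}$ with the same 1-jet at $0$ as $t|_\Sigma$. Extend $\tilde t-t|_\Sigma$ to a smooth function $r$ on $M$ with $dr(0)=0$, and replace $t$ by $t+r$. This does not change $\phi_a|_\Sigma$, because $d\phi=\phi_a\,da$ at points of $\Sigma$.

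Now $\Sigma$ is an analytic submanifold of the $(a,t)$-space, and both $\phi$ and its gradient are analytic along $\Sigma$. Choose analytic coordinates $(b,\tau)$ on this space with $\Sigma=\{\tau=0\}$. Then
$$\phi=\phi_0(b)+\phi_1(b)\cdot\tau+\sum c_{ij}(b,\tau)\,\tau_i\tau_j,$$
with $\phi_0,\phi_1$ analytic and $c_{ij}$ smooth. Let $\tilde\phi$ be the analytic function obtained by replacing each $c_{ij}$ by $c_{ij}(0)$. The components of $\tau$ and of $\phi_t$ generate the same ideal of smooth germs. Hence
$$\tilde\phi-\phi=\phi_t^{\mathsf T}C\,\phi_t$$
for a smooth real matrix $C$ with $C(0)=0$.

We finish with Hörmander's argument for the equivalence of phase functions [Hö, §3.1]. By Taylor's formula,
$$\phi(a,t+u)=\phi(a,t)+\phi_t^{\mathsf T}u+u^{\mathsf T}Q(a,t,u)\,u$$
with $Q$ smooth. The implicit function theorem gives a smooth matrix $V(a,t)$, with $V(0)=0$, that solves
$$V+V^{\mathsf T}Q(a,t,V\phi_t)\,V=C.$$
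Then $\phi(a,t+V\phi_t)=\tilde\phi(a,t)$. The map $(a,t)\mapsto(a,t+V\phi_t)$ is tangent to the identity at $0$. It pulls $Z$ back to the analytic map $(z,s+i\tilde\phi)$, so $\mathcal V$ is regularizable. ∎

*Proof of Theorem 1.2(b).* If $n'=0$, then $M=\Sigma$. The assertion then follows from Theorem 1.3 for $\nu\ge1$ and is trivial for $\nu=0$.

Let $n'\ge1$. Replacing $w$ by $-w$ if necessary, we assume the Levi form is nonnegative. An isotropic vector of a semidefinite form lies in its kernel, so the principal type condition gives $\phi_{tt}(0)>0$. As in [KN], the Morse lemma with parameters lets us change $t$ so that
$$\phi=\psi(a)+|t|^2.$$
Put $\rho=\operatorname{Im}w-\psi$. Then $M$ is identified with $\{(Z,t):\rho(Z)=|t|^2\}$ and $\Sigma$ with $\{\rho=0\}$. The side covered by $Z(M)$ is $U^+=\{\rho>0\}$.

**Necessity.** Let $\widetilde Z$ be first integrals that are analytic in a regularizing chart. By the Baouendi–Treves approximation theorem [BCH, Chapter II], $\widetilde Z$ is, near $0$, a uniform limit of polynomials in $Z$. So $\widetilde Z=H\circ Z$, with $H$ continuous on $U^+\cup\Sigma$ and holomorphic on $U^+$.

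The function $\widetilde Z(a,t_1,0,\dots,0)$ is even in $t_1$. By Whitney's theorem [Wh] it is a smooth function of $(a,t_1^2)$. Hence $H$ is smooth up to $\Sigma$. Its complex Jacobian at $0$ is invertible, since $\widetilde Z$ is a complete set of first integrals.

By Section 2.1 applied in the regularizing chart, $\Sigma$ is an analytic submanifold there. The restriction $\widetilde Z|_\Sigma$ is a complete set of analytic first integrals of its CR structure. In Proposition 4.1, the functions $h$ are therefore boundary values of the coordinates and of derivatives of $H$. So $F(Z,\eta)=G(h(Z),\eta)$ gives Condition (E) on $U^+$. This $F$ is even smooth up to the boundary.

**Sufficiency.** We first construct a smooth local diffeomorphism $H$ of $\mathbb C^{\nu+1}$ that is holomorphic on $U^+$ and makes $H(\Sigma)$ analytic. For $\nu=0$, it is provided by the Riemann mapping theorem and the smoothness of conformal maps up to smooth boundaries.

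Let $\nu\ge1$, so that $\Sigma$ is of finite type. Take $\pi$, $v$, $\mathcal E$ and $W_0$ from the proof of (iii) ⇒ (i), with $\mathcal W=U^+$. In the affine coordinates used there, $\pi$ is complex linear and maps $\mathbb R^N$ isomorphically onto $T_0\Sigma$, and $\pi(iv)$ points into $U^+$.

Put $G_1=\pi\circ\mathcal E$. Its restriction to $\mathbb R^N$ is a complete set of first integrals of the pulled back CR structure, which is analytic. Let $G_2$ be the holomorphic extension of a complete set of analytic first integrals of that structure, normalized by $G_2(0)=0$ and $dG_2(0)=\pi$. For each component $g$ of $G_2$, the form
$$dg\wedge dG_{1,1}\wedge\dots\wedge dG_{1,\nu+1}$$
is holomorphic on $W_0$, and its coefficients vanish on $\mathbb R^N$. By boundary uniqueness it vanishes on $W_0$. Thus $dG_2=A\,dG_1$ on $W_0$ near $0$, for a complex matrix function $A$.

Both $G_1$ and $G_2$ restrict to local diffeomorphisms from $\Pi=\mathbb R^N+i\mathbb Rv$ to $\mathbb C^{\nu+1}$. Near $0$, the half $\mathbb R^N+i\mathbb R_{>0}v$ lies in $W_0$, and $G_1$ maps it onto $U^+$. Hence $H=G_2\circ(G_1|_\Pi)^{-1}$ has complex linear differential on $U^+$. Moreover, $H(\Sigma)=G_2(\mathbb R^N)$ is analytic, as required.

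It remains to lift $H$ to $M$, for which we use the formula of [KN, §4]. Let $\tilde\rho$ be an analytic defining function of $H(\Sigma)$ that is positive on $H(U^+)$. Then $\tilde\rho\circ H=\lambda\rho$ with $\lambda$ smooth and positive. The diffeomorphism
$$(Z,t)\mapsto\big(H(Z),\sqrt{\lambda(Z)}\,t\big) \tag{5.1}$$
takes $M$ onto the analytic manifold $\{\tilde\rho(Z)=|t|^2\}$. It pulls the analytic first integrals $Z$ of that manifold back to $H\circ Z$. These are a complete set of first integrals of $\mathcal V$, since $\bar\partial H=0$ on $U^+\cup\Sigma$. ∎

**Remark 5.1.** Suppose in (b) that the Levi form of $\Sigma$ at $p$ is not zero. Then CR functions extend to $U^+$ by Lewy's theorem, which can replace Tumanov's theorem in the proof of (ii) ⇒ (iii). In this case $\mathcal V$ is regularizable if and only if the estimates (1.1) hold on $\Sigma$.

## 6. Rigid structures and examples

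The following result was proved in [KN] for strictly pseudoconvex hypersurfaces.

**Theorem 6.1.** *Let $\Sigma=\{\operatorname{Im}w=\psi(z,\bar z)\}$ be a smooth rigid generic submanifold of any codimension, finitely nondegenerate at $0$. It is analytically regularizable at $0$ if and only if $\psi$ is analytic near $0$.*

*Proof.* Only necessity needs proof. Neither the implication (i) ⇒ (ii) nor the construction (4.1) used finite type. The function $F$ in (4.1) is now independent of $\operatorname{Re}w$. Being CR, it is holomorphic in $(z,\eta)$. With the obvious notation for its components,
$$2i\psi_{z_j}=F_j'(z,\chi),\qquad \chi_{z_j}=F_j''(z,\chi).$$
The second equation gives $\Delta\chi=4\sum_j\partial_\eta F_j''(z,\chi)\,\chi_{\bar z_j}$. Smooth solutions of analytic elliptic systems are analytic [Mo], so $\chi$ is analytic. By the first equation, so is the real function $\psi$. ∎

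For instance, let $\psi=|z|^4+\frac12\operatorname{Re}(z^3\bar z)+e^{-1/|z|^2}$. The Levi form of $\{\operatorname{Im}w=\psi\}$ vanishes at $0$. However, $D^3w=3i\bar z$ up to a flat term, so the hypersurface is finitely nondegenerate. By Theorems 6.1, 1.3 and 1.2, neither this hypersurface nor the structure with $\phi=\psi+t^2$ is regularizable.

The next two examples show why part (a) of Theorem 1.2 has a different form from Theorem 1.1.

**Example 6.1.** The map $H(z,w)=(z,\ w+\exp(-(-iw)^{-1/2}))$ is holomorphic for $\operatorname{Im}w>0$ and smooth for $\operatorname{Im}w\ge0$. Near $0$ it takes $\{\operatorname{Im}w=|z|^2\}$ onto a hypersurface $\{\operatorname{Im}w=\psi\}$. The difference $\psi-|z|^2$ is flat at $0$, but its germ along $z=0$ is not zero. So $\psi$ is not analytic.

The Levi-nondegenerate structures with $\phi=\psi+t^2$ and $\phi=\psi-t^2$ have the same spherical central manifold. The first is regularizable, by (5.1) applied to $H^{-1}$. The second is not, by Theorem 1.2(a). Thus Theorem 1.1 becomes false if the word "definite" is replaced by "nondegenerate".

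**Example 6.2.** Let $\nu=n'=1$ and $\phi=t\operatorname{Re}z+t^3$. The Levi form is nondegenerate, but $\phi_{tt}(0)=0$. The set
$$Z(\Sigma)=\{\operatorname{Re}z=-3t^2,\ \operatorname{Im}w=-2t^3 : t\in\mathbb R\}$$
is a cuspidal edge, while $\Lambda$ is smooth. The construction of a central CR hypersurface in [KN, §3] uses the invertibility of $\phi_{tt}(0)$. This is automatic for definite Levi forms, but not for all nondegenerate ones.

Finally, the estimates (1.1) do not imply regularizability without the finite type assumption.

**Example 6.3.** Let $f$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Consider
$$\operatorname{Im}w_1=|z|^2+f(\operatorname{Re}w_2)\,|z|^8,\qquad\operatorname{Im}w_2=0.$$
This manifold is finitely nondegenerate, with $\chi=2i(\bar z+4fz^3\bar z^4)$. Solving for $\bar z$ shows that $\Phi$ is a holomorphic function of $\chi$ and of the CR functions $z$ and $f(\operatorname{Re}w_2)$. So (1.1) holds.

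The leaves $\{w_2=\text{const}\}$ are the integral manifolds of the distribution spanned by $L,\bar L,[L,\bar L]$. In a regularizing chart they would form an analytic foliation, and their Cartan curvature would be analytic. It vanishes for $w_2<0$, so it would vanish identically. But the leaves with $w_2>0$ have a nontrivial Chern–Moser normal form [CM] and are not spherical. Hence the manifold is not regularizable at $0$.
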